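# INSCRIBED POLYTOPES OF THE EUCLIDEAN BALL: THE EXACT CONSTANT, UNIFORMLY IN THE DIMENSION

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $\gamma_d$ be the constant in Gruber's asymptotic formula for the relative volume lost by polytopes inscribed in the $d$-dimensional Euclidean ball. The least number of vertices of an inscribed polytope that misses at most the fraction $\delta$ of the volume is
$$\Big(1+O\big((\delta\log d)^{2/5}\big)\Big)\Big(\frac{\gamma_d}{|\log(1-\delta)|}\Big)^{\frac{d-1}{2}}$$
for all $d\ge2$ and $\delta\le c/\log d$. The constants are absolute.

&nbsp;

For a polytope $P$ in the Euclidean unit ball $B\subset\mathbb R^d$ we put
$$L(P)=\log\frac{vol_d(B)}{vol_d(P)},\qquad\text{so that}\qquad vol_d(B\setminus P)=(1-e^{-L(P)})\,vol_d(B).$$
Gordon, Reisner and Schütt [GRS] proved that a polytope with $n\ge(c_1d)^{\frac{d-1}2}$ vertices misses at least the fraction $c_2\,d\,n^{-\frac2{d-1}}$ of the ball. By [GMR] this is the right order. For fixed $d$ and $n\to\infty$, Gruber [Gr₁] found the exact constant:
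$$\min L(P_n)\sim\gamma_d\,n^{-\frac2{d-1}},\qquad \gamma_d=\frac d2\,\mathrm{del}_{d-1}\,vol_{d-1}(\partial B)^{\frac2{d-1}}.\tag1$$
The minimum is over the polytopes in $B$ with at most $n$ vertices, and $\mathrm{del}_{d-1}$ is the Delone triangulation number. With $\kappa$ the volume of the $(d-1)$-dimensional unit ball, Mankiewicz and Schütt [MS₁, MS₂] showed that
$$\frac{d-1}{d+1}\,\kappa^{-\frac2{d-1}}\le \mathrm{del}_{d-1}\le\frac{(d-1)\,\Gamma(d+1+\frac2{d-1})}{(d+1)!}\,\kappa^{-\frac2{d-1}}.\tag2$$
The upper bound comes from Müller's random polytopes [Mü]; see also the survey [PSW]. Böröczky [Bö] and Gruber [Gr₂] estimated the remainder in formulas like (1) for a fixed smooth body, with constants depending on the body and the dimension. Without the inclusion $P\subset B$ the order in $d$ is different, as Gorodzha, Hoehner and Kur [GHK] recently showed.

So the estimate of [GRS] is uniform in $d$ but loses a constant factor, while (1) is exact but requires $d$ to be fixed. We prove an estimate that is both uniform and asymptotically exact. The number of vertices is very sensitive to such losses. A constant factor in $L$ changes it by a factor exponential in $d$, and even a relative error $\frac{\log d}d$ changes it by a power of $d$. An asymptotic formula for it needs a relative error $o(\frac1d)$.

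The idea is to carry point sets between the sphere and $\mathbb R^{d-1}$, in both directions. We cut out a small ball at random, project it centrally, and cover the other space with independent copies of the image.

Two things could spoil the dependence on $d$. First, the Jacobian of the projection varies by a factor exponential in $d$. However, it is almost constant on the thin shell that carries most of the volume of the ball. Secondly, a simplex may be much longer than this shell is thick. However, its edges are almost tangential with high probability, so a very narrow overlap between the copies suffices.

The random partition that we use is Matheron's dead leaves model [Ma]. Ball partitions of this kind are also standard in high-dimensional metric geometry [CCGGP]. The cost function below is that of dual quantization [PW].

The letters $c,C$ denote positive absolute constants that may change from line to line. We write $D=d-1$, $S=\partial B$ and $s=vol_{d-1}(S)$, and $\sigma$ is the uniform probability on $S$. Given $n$, we put
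$$\rho=n^{-1/D},\quad \eta=\rho^2d\log d,\quad \varepsilon=\eta^{2/5},\quad \varphi=\eta^{1/10},\quad \beta=\mathrm{del}_{d-1}\,s^{2/D}=\frac{2\gamma_d}d.$$

**Theorem 1.** *There are absolute constants $c_1,c_2>0$ with the following properties. Let $d\ge2$, $n\ge d+1$ and $\varepsilon=\big(n^{-\frac2{d-1}}\,d\log d\big)^{2/5}$.*

*(i) Every polytope $P_n\subset B$ with at most $n$ vertices satisfies*
$$\log\frac{vol_d(B)}{vol_d(P_n)}\ \ge\ \Big(1-c_2\frac\varepsilon d\Big)\,\gamma_d\,n^{-\frac2{d-1}}.$$

*(ii) If $n\ge(c_1d\log d)^{\frac{d-1}2}$, then some polytope $P_n\subset B$ with at most $n$ vertices satisfies*
$$\log\frac{vol_d(B)}{vol_d(P_n)}\ \le\ \Big(1+c_2\frac\varepsilon d\Big)\,\gamma_d\,n^{-\frac2{d-1}}.$$

Part (i) contains the theorem of [GRS] and needs no restriction on $n$. By (1), its leading constant is the best possible in each dimension. The relative error is of order $d^{-3/5}(\log d)^{2/5}n^{-\frac4{5(d-1)}}$, which tends to $0$ as $n\to\infty$, uniformly in $d$.

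**Corollary 2.** *Let $N(d,\delta)$ be the least number of vertices of a polytope $P\subset B$ with $vol_d(P)\ge(1-\delta)\,vol_d(B)$. For $d\ge2$ and $0<\delta\le c/\log d$,*
$$\Big|\,N(d,\delta)\Big(\frac{|\log(1-\delta)|}{\gamma_d}\Big)^{\frac{d-1}2}-1\Big|\le C(\delta\log d)^{2/5}.$$

By Macbeath's theorem [Mac], $N(d,\delta)$ is also the least number of vertices that suffices for all convex bodies in $\mathbb R^d$.

We have not been able to decide whether the error term in (i) can be dropped altogether, as it can for $d=2$. We do not claim that the exponent $2/5$ or the factor $\log d$ is optimal, and we do not compute $\mathrm{del}_{d-1}$.

In the lemmas we assume $d\ge3$. We have $2\le s/\kappa\le2d$, and $\Gamma(x+a)\le x^a\Gamma(x)$ for $0\le a\le1$. Hence (2) gives
$$\tfrac12\le\beta\le(ds/\kappa)^{2/D}\le1+C\tfrac{\log d}d.\tag3$$

Let $M$ be $S$ or $\mathbb R^D$. Distances are always Euclidean. We write $B(x,a)$ for the ball in $M$ with center $x$ and radius $a$, and $v(a)$ for its volume. On $S$ we have $v(a)=D\kappa\int_0^at^{D-1}(1-t^2/4)^{\frac{D-2}2}dt$. Thus in both spaces
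$$v(a)\le\kappa a^D,\qquad\text{and}\qquad t^D\le\frac{v(ta)}{v(a)}\le t^{D/2}\quad\text{for } 0<a,t\le1.\tag4$$

A *representation* of $x\in M$ consists of points $w_1,\dots,w_d\in M$ and weights $\lambda_i\ge0$ with sum $1$. We require $\sum\lambda_iw_i=x$ if $M=\mathbb R^D$, and $\sum\lambda_iw_i=tx$ for some $t>0$ if $M=S$. Its *cost* is $\sum\lambda_i|w_i-x|^2$ and its *range* is $\max|w_i-x|$. On $S$ the cost equals $2(1-t)$.

Let $X\subset S$ be finite, with $0$ in the interior of its convex hull $[X]$. Let $g_X(u)$ be the least cost of a representation of $u\in S$ by points of $X$. Then $1-g_X/2$ is the radial function of $[X]$. We write $L(X)=L([X])$ and $G(X)=\int g_X\,d\sigma$, so that
$$e^{-L(X)}=\int(1-g_X/2)^d\,d\sigma.$$
If $g_X(u)\le t$, then $X$ meets $B(u,\sqrt t)$. Therefore
$$\sigma\{g_X\le t\}\le\tfrac12|X|\,t^{D/2}.\tag5$$
By Jensen's inequality,
$$L(X)\le(1+r^2)\,\tfrac d2\,G(X)\qquad\text{if }g_X\le r^2\le1.\tag6$$

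The first lemma covers the case where $\eta$ is not small. Its first part is a cap covering argument in the spirit of [BF].

**Lemma 3.** *Let $n\ge d+1$ and let $P\subset B$ have at most $n$ vertices. Then*

*(i) $L(P)\ge(1-C\frac{\log d}d)\,\gamma_d\rho^2$;*

*(ii) $L(P)\ge(1-\frac{45}d)\,\gamma_d\rho^2$ if $\rho\le c$.*

*Proof.* We add the vertices of an inscribed regular simplex and push all vertices radially to $S$. So we may assume that $P=[X]$ as above, with $|X|\le2n$.

(i) By (5), $g_X$ is stochastically larger than $\rho^2U^{2/D}\ge\rho^2(1+\frac2D\log U)$, where $U$ is uniform on $[0,1]$. With $a=D/d$ we get
$$e^{-L(X)}\le\int e^{-aDg_X/2}\,d\sigma\le\frac{e^{-aD\rho^2/2}}{1-a\rho^2}.$$
By convexity, $-\log(1-a\rho^2)\le\rho^2\log d$. Now use (3).

(ii) We triangulate $\partial P$ without new vertices. Choose $u\in S$ at random with density $f=e^{L(X)}(1-g_X/2)^d$ with respect to $\sigma$. Put $H=\mathbb E\log f(u)\ge0$. Then
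$$L(X)\ge H+\tfrac d2\,\mathbb E\,g_X(u).$$
The point of $\partial P$ in direction $u$ is uniformly distributed on each simplex. Choose a vertex $w$ of its simplex with probability equal to the barycentric coordinate $\lambda_w$. Then $\mathbb E\lambda_w=\frac2{d+1}$ and $\mathbb E|w-u|^2=\mathbb E\,g_X(u)$.

Put $b=(ds/\kappa)^{2/D}\rho^2$ and $T=(|w-u|^2/b)^{D/2}$. For a fixed vertex, (4) gives $\sigma\{T\le t\}\le dt/n$. For $y\ge0$ we separate the events $\lambda_w>e^y/d$ and $f>e^y$ and obtain
$$\mathbb P(T\le e^{-3y})\le2e^{-y}+\mathbb P(f>e^y)+2n\cdot\frac{e^{2y}}d\cdot\frac{de^{-3y}}n.$$
Since $\mathbb E\log_+f\le H+1$, integration over $y$ gives $\mathbb E\log T\ge-3(H+5)$. Hence
$$L(X)\ge H+\frac{db}2\Big(1-\frac6D(H+5)\Big)\ge\frac{db}2\Big(1-\frac{45}d\Big),$$
provided $b\le\frac29$. By (3), $\beta\rho^2\le b\le C\rho^2$. This proves the claim for $d>45$, and for $d\le45$ it is trivial. ∎

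**Lemma 4.** *Let $\eta\le c$ and put $\mu=2\gamma_d\rho^2/(Dn)$. Suppose that $P\subset B$ has at most $n$ vertices and $L(P)\le(1+\frac1d)\gamma_d\rho^2$. Then there is a set $X\subset S$ with $n\le|X|\le dn$ such that every $u\in S$ has a representation by $X$ of cost $g_X(u)$ and range at most $C\rho$, and*
$$\tfrac d2\,G(X)+\mu(|X|-n)\le L(P)+C\rho^2\eta.$$

*Proof.* As $\eta$ is small, $vol_d(P)\ge0.9\,vol_d(B)$, and $0$ is interior to $P$. We push the vertices radially to $S$ and add points until there are $n$. Then we keep adding points of $S$ as long as some point lowers $L$ by more than $\mu$. The final set $X$ satisfies
$$L(X)+\mu(|X|-n)\le L(P).$$
In particular $|X|\le dn$.

Let $1-h$ be the least distance from $0$ to the hyperplane of a facet of $[X]$, and let $w\in S$ be the outer normal of that facet. The convex hull of $w$ and $(1-h)B$ contains, beyond this hyperplane, a cone of height $h$ and base radius $a=(1-h)\sqrt{h/2}$. Adding $w$ lowers $L$ by at least the relative volume of this cone, so $\kappa a^Dh/s\le\mu$. Since $h\ge a^2$, we get $a^{D+2}\le Cd\rho^{D+2}$, and so $a\le C\rho$.

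Moreover,
$$0.9\le\frac12+(1-h)\frac{\kappa}{vol_d(B)}\le\frac12+(1-h)\sqrt d.$$
Thus $h\ge\frac12$ would give $a\ge0.2/\sqrt d$, which is impossible for small $\eta$. So $h<\frac12$, and $h\le8a^2\le C\rho^2$. Every facet therefore cuts off a cap of radius at most $C\rho$. This bounds the range.

It remains to compare $L(X)$ with $G(X)$. Put $y=d\rho^2/2$ and $Z=\frac d2g_X$, a random variable on $(S,\sigma)$ with $0\le Z\le Cy\le1$. We have
$$e^{-L(X)}\le\mathbb Ee^{-Z}\le e^{-\mathbb EZ}(1+\operatorname{Var}Z).$$
So $\Delta=\mathbb EZ-L(X)$ satisfies
$$\Delta\le\mathbb E(Z-y)^2\le Cy\big(\mathbb EZ-y+2\,\mathbb E(y-Z)_+\big).$$
By (5), $\sigma\{Z\le(1-t)y\}\le de^{-Dt/2}$, and hence $\mathbb E(y-Z)_+\le Cy\frac{\log d}d$. By (3), $L(X)\le y+Cy\frac{\log d}d$. Therefore
$$\Delta\le Cy\Delta+Cy^2\tfrac{\log d}d.$$
As $y$ is small, $\Delta\le C\rho^2\eta$. ∎

**Lemma 5.** *Let $x,w\in M$, $0<a\le1$ and $|x-w|\le r\le a/\sqrt d$. Put $\omega=8r\sqrt{(\log d)/d}$. Then the volume of $B(w,a)\setminus B(x,a+\omega)$ is at most $\frac{2r}{ad^4}\,v(a)$.*

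*Proof.* Let $y$ be uniform in $B(w,a)$. Let $e$ and $e_0$ be the unit tangent vectors at $w$ that point to $y$ and to $x$. The vector $e$ is uniformly distributed and independent of $|y-w|$. In both spaces
$$|y-x|^2\le a^2+r^2+2ar|\langle e,e_0\rangle|.$$
On $S$ this holds because the normal components of $y-w$ and $x-w$ have the same sign.

Since $r^2\le a\omega$, the inequality $|y-x|>a+\omega$ forces both
$$|y-w|>a-r\qquad\text{and}\qquad|\langle e,e_0\rangle|>4\sqrt{(\log d)/d}.$$
By (4) the first event has probability at most $Dr/a$. By the standard bound $\mathbb P(|\langle e,e_0\rangle|>t)\le2e^{-Dt^2/2}$, the second has probability at most $2d^{-5}$. ∎

A *scheme* on $M$ is a random locally finite set, together with a measurable choice of a representation of every $x\in M$ by its points, whose law is invariant under the isometries of $M$. It has *parameters* $(\theta,G,r)$ if:

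- the expected number of points per unit volume is at most $\theta$;
- the expected cost at a point is at most $G$;
- all ranges are at most $r$.

For example, a uniformly random orthogonal image of the set in Lemma 4 is a scheme with parameters $(|X|/s,\,G(X),\,C\rho)$.

Let $M'$ be the other of the two spaces. The central projection matches $x\in\mathbb R^D$ with
$$u=(x,1)/\sqrt q\in S,\qquad q=1+|x|^2.$$
We regard it as a map $\pi$ from $M$ to $M'$, defined near the points $x=0$, $u=e_d$, both of which we call $o$. The preimage of $B(o,\varphi)\subset M'$ is a ball $B(o,\varphi')\subset M$.

The Jacobian $j$ of $\pi^{-1}$ is $q^{-d/2}$ if $M=S$ and $q^{d/2}$ if $M=\mathbb R^D$. Let $J$ be its mean over $B(o,\varphi)$. For small $\eta$,
$$\varphi/2\le\varphi'\le2\varphi,\qquad(2/3)^D\le J\le(3/2)^D.$$
We also note that
$$\varphi^4=\varepsilon,\qquad\frac\rho\varphi=\frac\varepsilon{\sqrt{d\log d}},\qquad\rho^2\le\frac\varepsilon d.\tag7$$

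In the next two lemmas $n$ need not be an integer, and $c,C$ may depend on the number $K\ge1$, but on nothing else.

**Lemma 6.** *Let $\eta\le c$ and let a scheme on $M$ have parameters $(\theta,G,K\rho)$. Then each $y\in B(o,\varphi)\subset M'$ is represented, with range at most $2K\rho$, by the images of the points that represent $\pi^{-1}(y)$. The expected cost, averaged over $y\in B(o,\varphi)$, is at most $J^{-2/D}G+C\rho^2\varepsilon/d$.*

*Proof.* The map $\pi$ is $2$-Lipschitz near $o$, which gives the range. We may assume $G\le K^2\rho^2$.

Suppose first that $M=S$ and $\sum\lambda_iw_i=tu$. Let $w_{i,d}$ and $u_d$ denote last coordinates. The points $\pi(w_i)$ with weights $\lambda_iw_{i,d}/(tu_d)$ represent $x=\pi(u)$. Write $w_i=a_iu+\xi_i$ with $\xi_i\perp u$, and define
$$Az=(z_1,\dots,z_D)-z_d\,x\qquad(z\in\mathbb R^d).$$
Then $Au=0$ and $\pi(w_i)-x=A\xi_i/w_{i,d}$. So the new cost is
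$$\sum_i\lambda_i\frac{|A\xi_i|^2}{t\,u_d\,w_{i,d}}.$$
By invariance we may average over the orthogonal maps that fix $u$. Averaging over $\pm\xi_i$ replaces $1/w_{i,d}$ by $(1+O(\rho^2))/u_d$. The mean of $|A\xi_i|^2$ is $(1+|x|^2/D)|\xi_i|^2$. Also $|\xi_i|\le|w_i-u|$ and $t\ge1-C\rho^2$. Hence the expected cost at $x$ is at most
$$(1+C\rho^2)\,q\,\Big(1+\frac{|x|^2}D\Big)G.$$

Suppose now that $M=\mathbb R^D$ and $\sum\lambda_iw_i=x$. Put $F(x)=\sqrt{1+|x|^2}$. The points $\pi(w_i)$ with weights proportional to $\lambda_iF(w_i)$ represent $u$, with $t=F(x)/\sum\lambda_iF(w_i)$. The cost is at most
$$2\Big(\frac1t-1\Big)=\frac2{F(x)}\sum_i\lambda_i\big(F(w_i)-F(x)\big).$$
We expand $F$ at $x$ and average over the isometries that fix $x$. The terms of odd order vanish. The fourth directional derivatives of $F$ are bounded by an absolute constant, and the Laplacian of $F$ is $D/F-|x|^2/F^3$. Hence the expected cost at $u$ is at most
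$$(1+C\rho^2)\,q^{-1}\Big(1-\frac{|x|^2}{Dq}\Big)G.$$

Since $|x|^2=\log q+O(\varphi^4)$, it follows from (7) that in both cases the expected cost is at most $(1+C\varepsilon/d)\,j^{-2/D}G$.

Finally, let $y$ be uniform in $B(o,\varphi)$. Write $j(y)=j_0e^Z$, where $j_0$ is the value of $j$ on the boundary of this ball. Then
$$|Z|\le Cd\,(\varphi^2-|y-o|^2)\le C\varphi^2d\log\frac\varphi{|y-o|}.$$
By (4), $\frac D2\log(\varphi/|y-o|)$ is stochastically smaller than a standard exponential variable. Thus $\mathbb EZ^2e^{|Z|}\le C\varphi^4$, and
$$\log\mathbb Ee^{aZ}\le a\,\mathbb EZ+Ca^2\varphi^4\qquad(|a|\le1).$$
We use this with $a=1$ and with $a=-2/D$. The linear terms cancel, and we get $J^{2/D}\,\mathbb Ej^{-2/D}\le1+C\varepsilon/d$. ∎

**Lemma 7.** *Under the hypotheses of Lemma 6 there is a random set $Y\subset M'$, with a representation of every point of $M'$, such that:*

*(i) the ranges are at most $C\rho$, and the expected cost at each point is at most $J^{-2/D}G+C\rho^2\varepsilon/d$;*

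*(ii) the expected number of points per unit volume, averaged over $M'$, is at most*
$$(1+C\varepsilon)J\theta+C\varepsilon\,(2/3)^D\,n/s;$$

*(iii) if $M'=\mathbb R^D$, then $Y$ is a scheme, and if $M'=S$, then the costs at two points at distance more than $4\varphi$ are independent.*

*Proof.* We first fix a reserve set $R\subset M'$. It has $2^{-D}n/s$ points per unit volume or fewer, and it represents every point with range at most $C\rho$.

In $\mathbb R^D$ we take the cubic lattice of mesh $2(s/n)^{1/D}$. Its cells have diameter at most $C\rho$, because $s^{1/D}\le C/\sqrt d$. On $S$ we take a maximal $K_0\rho$-separated set with a large absolute constant $K_0$. By comparing volumes, it has at most $2^{-D}n$ points. Each facet of its hull cuts off a cap of radius at most $K_0\rho$.

Let $r=C\rho\ge2K\rho$ bound all these ranges, and let $\omega$ be as in Lemma 5. By (7), $\omega/\varphi\le C\varepsilon/d$, and Lemma 5 applies for $\varphi/2\le a\le2\varphi$.

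The *patch* $W$ is the image under $\pi$ of the points of the scheme that lie in $B(o,\varphi'+\omega)$. By (4),
$$\mathbb E|W|\le(1+C\varepsilon)J\theta\,v(\varphi),$$
where $v$ refers to $M'$.

Take a Poisson process of unit intensity on $M'\times[0,\infty)$. We call its points *centers* and their second coordinates *times*. To each center $z$ we attach an independent copy of the patch and of the representations from Lemma 6, moved by an isometry that takes $o$ to $z$. The *owner* of $x\in M'$ is the earliest center in $B(x,\varphi)$. The set $Y$ consists of:

- each point $w$ of each patch for which $B(w,\varphi-\omega)$ contains no center earlier than that of the patch;
- each $p\in R$ for which the points of $B(p,2r)$ do not all have the same owner.

The points of the first kind have intensity
$$\mathbb E|W|\int_0^\infty e^{-t\,v(\varphi-\omega)}dt=\frac{\mathbb E|W|}{v(\varphi-\omega)}\le(1+C\varepsilon)J\theta.$$
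If the earliest center in $B(p,\varphi+2r)$ lies in $B(p,\varphi-2r)$, it owns all of $B(p,2r)$. By (4) and (7), a point of $R$ is therefore used with probability at most $4Dr/\varphi\le Cd\varepsilon$. Since $d\,2^{-D}\le C(2/3)^D$, this proves (ii).

Fix $x\in M'$, and let $w_1,\dots,w_d$ be the points of the representation that its owner assigns to $x$. The owner is uniform in $B(x,\varphi)$, so Lemma 6 bounds the expected cost of this representation. We say that $x$ *fails* if some $w_i$ is not kept as a point of the first kind. This can happen in two ways.

First, $w_i$ may not belong to the patch. In $M$ this means that, for a uniform point $x'$ of $B(o,\varphi')$, a point $w'$ of its representation lies outside $B(o,\varphi'+\omega)$. By invariance we may instead fix $x'$ and choose $o$ uniformly in $B(x',\varphi')$, independently of the scheme. The event becomes $o\in B(x',\varphi')\setminus B(w',\varphi'+\omega)$. By Lemma 5 its probability is at most $C\varepsilon d^{-4}$ for each $i$.

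Secondly, $B(w_i,\varphi-\omega)$ may contain an earlier center. Condition on the owner, its patch and its time $t$. The earlier centers then form a Poisson process of intensity $t$ on $M'\setminus B(x,\varphi)$. The time $t$ is independent of the position and the patch, and has mean $1/v(\varphi)$. We apply Lemma 5 to $B(w_i,\varphi-\omega)\setminus B(x,\varphi)$ and again get a probability of at most $C\varepsilon d^{-4}$.

So $x$ fails with probability at most $C\varepsilon/d$. In either kind of failure, $w_i$ and $x$ have different owners. Hence all points of $R\cap B(x,r)$ belong to $Y$, and we use them to represent $x$ at cost at most $r^2$. This proves (i).

The representation of $x$ depends only on the centers in $B(x,2\varphi)$ and on the data attached to them. This gives the independence. In $\mathbb R^D$ the construction is invariant under the lattice $R$. A uniform shift modulo $R$, followed by a uniformly random orthogonal map, makes it a scheme. ∎

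**Lemma 8.** *(i) A scheme on $\mathbb R^D$ with finite parameters $(\theta,G,r)$ satisfies $G\ge\beta(s\theta)^{-2/D}$.*

*(ii) For all $\theta,\alpha>0$ there is a scheme on $\mathbb R^D$ with parameters*
$$\big(\theta,\ (1+\alpha)\beta(s\theta)^{-2/D},\ C(s\theta)^{-1/D}\big),$$
*where $C$ is absolute.*

*Proof.* We fix $d$ and let $n\to\infty$. Dilations preserve $G(s\theta)^{2/D}$ and $r(s\theta)^{1/D}$.

(i) Put $Q=G(s\theta)^{2/D}$. Dilate the scheme so that $\theta=n/(sJ)$, and apply Lemma 7 with a $K$ that does not depend on $n$. We get a random set $Y\subset S$ with
$$\mathbb E|Y|\le(1+o(1))n,\qquad\mathbb E\,G(Y)\le(Q+o(1))\rho^2.$$
By (5), $|Y|\to\infty$ uniformly over all outcomes. So (1) and (6) give $G(Y)\ge(1-o(1))\beta|Y|^{-2/D}$. By Jensen's inequality, $Q\ge\beta$.

(ii) Apply Lemma 4 to a best polytope and put $m=|X|$. The number $-\mu$ is the derivative at $n$ of the convex function $\gamma_dm^{-2/D}$. Therefore
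$$\gamma_dm^{-2/D}+\mu(m-n)\ge\gamma_d\rho^2.\tag8$$
With (1), this gives $G(X)\le\beta m^{-2/D}+o(\rho^2)$. Lemma 7 yields a scheme on $\mathbb R^D$ with parameters
$$\big((1+o(1))Jm/s,\ \ (1+o(1))\beta(Jm)^{-2/D},\ \ C\rho\big).$$
Since $m\le dn$, we have $\rho(Jm)^{1/D}\le C$. A dilation finishes the proof. ∎

*Proof of Theorem 1.* For $d=2$ the regular polygon is best. With $x=2\pi/n$ it gives $L=\log(x/\sin x)$, which lies between $x^2/6=\gamma_2n^{-2}$ and $(1+Cx^2)x^2/6$. From now on $d\ge3$.

(i) If $\eta$ exceeds a small absolute constant, then $\varepsilon\ge c$ and we use Lemma 3. For small $\rho$ its second part applies. Otherwise $\varepsilon\ge cd^{2/5}\ge c\log d$, and its first part applies.

Let $\eta$ be small. We may assume $L(P_n)\le\gamma_d\rho^2$. Take $X$ from Lemma 4 and put $m=|X|\ge n$. Lemma 7 gives a scheme on $\mathbb R^D$ with parameters
$$\big((1+C\varepsilon)Jm/s,\ \ J^{-2/D}G(X)+C\rho^2\varepsilon/d,\ \ C\rho\big).$$
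By Lemma 8(i),
$$G(X)\ge\beta m^{-2/D}-C\rho^2\varepsilon/d.$$
Now Lemma 4, (8) and $\eta\le\varepsilon$ give $L(P_n)\ge\gamma_d\rho^2-C\rho^2\varepsilon$. Since $\gamma_d\ge d/4$, this is (i).

(ii) It suffices to find, for every real $n$ with $\eta$ small, a set $X\subset S$ with
$$|X|\le(1+C\varepsilon)n,\qquad G(X)\le(1+C\varepsilon/d)\beta\rho^2,\qquad g_X\le C\rho^2.\tag9$$
Indeed, we then replace $n$ by $n/(1+2C\varepsilon)$ and use (6) and (7).

We apply Lemma 8(ii) with $\theta=n/(sJ)$ and $\alpha=\varepsilon/d$, and then Lemma 7. This gives a random set $Y\subset S$. Let $\overline G\ge G(Y)$ be the mean over $S$ of the costs of its representations. Then
$$\mathbb E|Y|\le(1+C\varepsilon)n,\qquad\mathbb E\,\overline G\le(1+C\varepsilon/d)\beta\rho^2.\tag{10}$$
We need one outcome that satisfies both bounds. Put
$$\Lambda_n(m,G)=\frac D2\Big(\frac G{\beta\rho^2}-1\Big)+\frac mn-1=\psi\Big(\frac mn\Big)+\frac{D\,(G-\beta m^{-2/D})}{2\beta\rho^2},$$
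where
$$\psi(t)=\tfrac D2(t^{-2/D}-1)+t-1\ge t-1-\log t\ge0.$$
If $g_X\le C\rho^2$, then $|X|^{-2/D}\le C\rho^2$ by (5). So part (i) and (6) give
$$\Lambda_n(|X|,G(X))\ge\psi(|X|/n)-C\varepsilon\ge-C\varepsilon.\tag{11}$$
By (10), $\mathbb E\,\Lambda_n(|Y|,\overline G)\le C\varepsilon$. By (11) and Markov's inequality,
$$\Lambda_n(|Y|,\overline G)\le C\varepsilon\quad\text{with probability at least }\tfrac34.\tag{12}$$

*The case $D\ge8$.* Taking expectations in (11) and using (10), we find $|\mathbb E\,\overline G-\beta\rho^2|\le C\rho^2\varepsilon/d$. By Lemma 7(iii) and (4),
$$\operatorname{Var}\overline G\le C\rho^4(4\varphi)^D\le C\rho^4\varepsilon^2/d^2,$$
because $\varphi^8=\varepsilon^2$ and $\varphi$ is small. By Chebyshev's inequality some outcome satisfies both $|\overline G-\beta\rho^2|\le C\rho^2\varepsilon/d$ and the inequality in (12). This outcome satisfies (9).

*The case $D<8$.* By (11) and (12), some outcome $X$ satisfies
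$$\big||X|/n-1\big|\le C\sqrt\varepsilon,\qquad G(X)\le\beta|X|^{-2/D}+C\rho^2\varepsilon.$$
We use this with $(1\pm A\sqrt\varepsilon)n$ in place of $n$, where $A$ is a large absolute constant. Since $\psi(t)=O((t-1)^2)$ near $1$, we obtain sets $X^+$ and $X^-$ with
$$|X^-|\le n\le|X^+|,\qquad\Lambda_n(|X^\pm|,G(X^\pm))\le C\varepsilon.$$

Given a hyperplane, let $X$ agree with $X^+$ on one side and with $X^-$ on the other. Let $X'$ be the opposite combination. When a generic hyperplane sweeps across $S$, the number $|X|$ changes in steps of at most one. We stop when $|X|=\lfloor n\rfloor$.

Both $X^+$ and $X^-$ meet every cap of radius $C\rho$. Every cap of a constant multiple of this radius contains such a cap on one side of the hyperplane. Hence $g_X,g_{X'}\le C\rho^2$. At points farther than $C\rho$ from the section of $S$ by the hyperplane, we have $g_X+g_{X'}\le g_{X^+}+g_{X^-}$. The remaining points have measure at most $C\rho$. Therefore
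$$G(X)+G(X')\le G(X^+)+G(X^-)+C\rho^3,\qquad|X|+|X'|=|X^+|+|X^-|.$$
As $\rho\le\varepsilon$, it follows that
$$\Lambda_n(|X|,G(X))+\Lambda_n(|X'|,G(X'))\le C\varepsilon.$$
By (11) the second term is at least $-C\varepsilon$. Since $|X|=\lfloor n\rfloor$ and $1/n\le\varepsilon$, the set $X$ satisfies (9). ∎

*Proof of Corollary 2.* Put $n_0=(\gamma_d/|\log(1-\delta)|)^{D/2}$. Since $\gamma_d$ is of order $d$, the number $\varepsilon$ belonging to $n_0$ is of order $(\delta\log d)^{2/5}$, and $1/n_0\le C\varepsilon$. Let $A$ be a large absolute constant. By Theorem 1(i), $\lfloor(1-A\varepsilon)n_0\rfloor$ vertices do not suffice. By Theorem 1(ii), $\lceil(1+A\varepsilon)n_0\rceil$ vertices do. ∎
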